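\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=25mm,right=25mm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sq}{^{\odot2}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{The Landau Variety at Two Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Euler discriminant locus of every two-loop Feynman graph with independent masses and momenta, planar or not and with any number of legs.
It is given by an explicit finite list of determinants and Landau-type equations, each of which produces true singularities.
All its irreducible components are unirational.
The proof uses a properness criterion valid at any loop order.
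We also prove Matsubara-Heo's conjecture on the hypergeometric discriminants of banana diagrams.
\end{abstract}

\section{Introduction}

A Feynman integral can be written as an Euler integral
\begin{equation}\label{eq:euler}
\int_\Gamma f_G(x;z)^{-\nu_0}\prod_{e}x_e^{\nu_e}\frac{dx_e}{x_e},
\end{equation}
where $f_G$ is the Lee--Pomeransky polynomial of a graph $G$ and $z\in Z$ collects the masses and momenta \cite{LP}.
Landau \cite{Landau} asked where it is singular and proposed a system of equations as the answer.
His equations were soon found to be incomplete.
Further singularities, said to be of {\it second type}, arise when some or all loop momenta are infinite \cite{FLNP}.
They are hard to control because the propagators meet non-transversally at infinity for every $z$.

The question now has a precise form.
Let $\chi_z$ be the signed Euler characteristic of the complement of $\{f_G=0\}$ in the torus, and let $\chi^*$ be its generic value.
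The {\it Euler discriminant locus} $\nabla_G=\{z\mid\chi_z<\chi^*\}$ is Zariski closed \cite[Theorem 3.1]{FMT}.
Matsubara-Heo proved that it is purely one-codimensional, and that for generic $\nu$ it is exactly the locus where \eqref{eq:euler} is singular for some $\Gamma$ \cite[\S2.3, Theorem 3.2]{MH}.
Thus $\nabla_G$ is the Landau variety, and the problem is to read it off from the graph.

At one loop the answer is classical: it consists of Gram and Cayley determinants (see \cite{DHPT,FMT}).
At higher loop order, one has the leading Landau discriminant \cite{MT}, detailed studies of particular graphs \cite{BP}, and algorithms applied to one graph at a time \cite{CCG,SOFIA,FMT,HPT,TW}.
Some of these algorithms can miss components or return spurious ones, and the exact ones require heavy elimination.
The isolation of individual components and their rationality are posed as open problems in \cite{MH}.

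We solve the problem at two loops for independent masses and momenta.
The following statement is made precise in Theorem \ref{thm:main} and Corollary \ref{cor:unirational}.

\begin{theorem}\label{thm:intro1}
For every two-loop graph $G$, the locus $\nabla_G$ is the union of the hypersurfaces {\rm(D), (G), (C)} and of the closures of the loci where one of the systems {\rm(L), (M), (L$_\infty$), (M$_\infty$), (J)} of \S\ref{sec:list} has a solution.
Every irreducible component of $\nabla_G$ is unirational.
\end{theorem}

The list has the same shape for any number of legs.
It includes mass-independent singularities which are not Gram determinants (Example \ref{ex:angles}).
The proof starts from a result on arbitrary graphs.
Write $f_G=U(1-\Phi)$, where $U$ is the first Symanzik polynomial, and set
\begin{equation}\label{eq:Sigma}
\Sigma_G=\{(x,z)\mid U(x)\neq0,\ \ x_e\,\partial_e(\Phi-\log U)=0\text{ for all }e\}.
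\end{equation}
Here, the coordinates $x_e$ are allowed to vanish.

\begin{theorem}\label{thm:proper}
Let $G$ be any connected graph with independent masses and momenta.
A point $z$ lies outside $\nabla_G$ if and only if $\Sigma_G\to Z$ is proper over a neighborhood of $z$.
\end{theorem}

Escaping critical points are used to detect singularities in \cite{MH,SS,TW}.
Theorem \ref{thm:proper} allows one to set all $\nu_e$ to zero.
This specialization is employed in \cite{CCG}, where it is also shown to fail for some special kinematics.

The {\it hypergeometric discriminant} $E_G^{\rm hyp}$ of \cite{MH} is the characteristic cycle of the differential system of \eqref{eq:euler}, and it refines $\nabla_G$.
Our last theorem proves the conjecture of \cite[\S5.1]{MH}.
For related results on principal matroid determinants, see \cite{BKW,MHT}.

\begin{theorem}\label{thm:banana}
Let $\mathtt B_n$ be the banana diagram with $n\geq2$ edges, squared masses $m_1,\dots,m_n$ and squared momentum $m_0$.
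Let $D_n=\{\sum_{i=0}^n\pm\sqrt{m_i}=0\}$ be the dual variety of $\{\sum_{i=0}^n1/x_i=0\}$. Then
$$
E^{\rm hyp}_{\mathtt B_n}=[T^*_{D_n}Z]+\sum_{I\subset\{0,\dots,n\},\ |I|\leq n-1}(2^{n-|I|}-1)\,[T^*_{V(m_i;\,i\in I)}Z].
$$
\end{theorem}

Theorem \ref{thm:intro1} also determines the Euler discriminant locus of any irreducible subfamily $Z'\not\subset\nabla_G$, namely $Z'\cap\nabla_G$.
Families with massless edges or lightlike legs lie inside $\nabla_G$, and we do not determine their discriminants.
Multiplicities are computed only for banana diagrams.

\medskip\noindent
{\bf Structure of the paper.}
In \S\ref{sec:general}, we bound the critical points of \eqref{eq:euler} and prove Theorem \ref{thm:proper}.
In \S\ref{sec:sectors} and \S\ref{sec:list}, we describe the two-loop list.
We prove that it is complete in \S\ref{sec:complete}, and that its members are singularities in \S\ref{sec:sufficient}.
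Examples, unirationality and banana diagrams are treated in \S\ref{sec:applications}.

\section{Euler discriminant and critical points}\label{sec:general}

\subsection{Likelihood equations of a graph}

Let $G$ be a connected oriented graph with edge set $E$ and $h$ loops, some of whose vertices carry legs.
Let $H$ be the vector space generated by symbols $q_e$ $(e\in E)$, subject to momentum conservation at the vertices without legs.
The total momenta at the other vertices span a subspace $W\subset H$ of codimension $h$.
A point $z=(m,g)$ of $Z$ consists of squared masses $m\in\C^E$ and a symmetric bilinear form $g$ on $W$.
We write $u\cdot v$ and $u^2$ for values of $g$, and $u\odot v$ for symmetric tensors.
The symbol $|\cdot|$ denotes a fixed norm.

Let $\bar q_e$ be the class of $q_e$ in $H/W$.
Then $U(x)$ is the determinant of $\sum x_e\bar q_e\sq$.
If $U(x)\ne0$, there is a unique projection $\psi_x:H\to W$ such that the vectors $k_e=\psi_x(q_e)$ satisfy the {\it loop equations} $\sum x_e\bar q_e\otimes k_e=0$.
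These say that $\psi_x$ is a stationary point of $\sum x_e\psi(q_e)^2$.
We have $f_G=U(1-\Phi)$, where
$$
\Phi=\sum_ex_e(m_e-k_e^2),\qquad\partial_e\Phi=m_e-k_e^2 .
$$
The function $\Phi$ is linear in $z$. Its differential in $z$ is
$$
y(x)=(x,-R(x))\in Z^*,\qquad R(x)=\sum_ex_ek_e\sq .
$$
For $x\in\C^E$ with $U(x)\neq0$, consider the equations
\begin{equation}\label{eq:likelihood}
\nu_e=x_e(\nu_0\,\partial_e\log U-\partial_e\Phi)\qquad(e\in E).
\end{equation}

For fixed $z$ and generic $\nu$, the function $f_G^{-\nu_0}\prod x_e^{\nu_e}$ has exactly $\chi_z$ critical points, all simple \cite[Theorem 1]{Huh}.
By Euler's identity, they satisfy $U\neq0$.
The substitution $x\mapsto\nu_0x/(1-\Phi)$, whose inverse is $x\mapsto x/(\nu_0+\Phi)$, turns the critical point equations into \eqref{eq:likelihood} and the covector $-\nu_0d_z\log f_G$ into $y$.
The inverse is defined at every solution, because \eqref{eq:likelihood} gives $\Phi=h\nu_0-\sum\nu_e$.
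Thus \eqref{eq:likelihood} has $\chi_z$ solutions, all simple.

Let $\mathcal C$ be the variety of all solutions $(x,z,\nu)$ of \eqref{eq:likelihood}.
It is smooth and irreducible, with coordinates $(x,z,\nu_0)$.
Computing $d\Phi$ on $\mathcal C$ gives
\begin{equation}\label{eq:form}
\langle y,dz\rangle=d\Big(h\nu_0-\sum_e\nu_e\Big)-\nu_0\,d\log U+\sum_e\nu_e\,d\log x_e .
\end{equation}

\begin{lemma}\label{lem:bound}
For any compact set $Q\subset Z\setminus\nabla_G$, there is a constant $C$ such that $|y(x)|\leq C|\nu|$ at all points of $\mathcal C$ with $z\in Q$.
\end{lemma}

\begin{proof}
The Jacobian of \eqref{eq:likelihood} in $x$ is $-{\rm diag}(m_e)$ plus a matrix independent of $m$.
Hence $\mathcal C\to Z\times\C^{|E|+1}$ is dominant, of degree $\chi^*$.
Let $\mathcal N$ be the normalization of $(Z\setminus\nabla_G)\times\C^{|E|+1}$ in the function field of $\mathcal C$.
We show that $y$ has no pole along a prime divisor $D\subset\mathcal N$.

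If $D$ dominates $Z$, the coordinate vector fields of $Z$ lift near a general point of $D$ to vector fields tangent to $D$.
Contracting \eqref{eq:form} with them shows that $y$ is regular there.
Otherwise, the image of $D$ is a product $D'\times\C^{|E|+1}$.
Over its general point, there are $\chi^*$ simple solutions.
They account for all sheets nearby, so $y$ is again regular.

It follows that $y$ is regular on $\mathcal N$.
Each coordinate of $y$ therefore satisfies a monic equation with regular coefficients, and $y$ is bounded over $Q\times\{|\nu|\leq1\}$.
The scaling $(x,\nu)\mapsto(tx,t\nu)$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:test}
If a sequence in $\mathcal C$ satisfies $z\to z_0$, $\nu\to0$ and $y\not\to0$, then $z_0\in\nabla_G$.
\end{corollary}

\subsection{The properness criterion}

\begin{proof}[Proof of Theorem \ref{thm:proper}]
We use a residue argument, as in \cite[\S4.1]{MH}.
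Take a meromorphic arc in $\mathcal C$ on which $\nu_0=1$, all $\nu_e$ tend to zero, and $z$ tends to a point outside $\nabla_G$.
By Lemma \ref{lem:bound}, $y$ is regular on the arc, and hence so is $x$.
Take the residue of \eqref{eq:form}, omitting the terms with $x_e\equiv0$.
We find that $U$ has order zero.
Thus the arc has a limit in $\Sigma_G$.
Applied to arcs with $\nu_e\equiv0$, this proves properness over $Z\setminus\nabla_G$.

Conversely, suppose that $\Sigma_G$ is proper over a connected neighborhood $\Omega$ of $z_0$.
Its fibers are affine and compact, hence finite.
They are cut out by $|E|$ equations in $|E|$ unknowns, so their length $N$ is constant on $\Omega$.
Isolated solutions persist when the $\nu_e$ are perturbed, which gives $\chi_{z_0}\geq N$.
For $z\in\Omega\setminus\nabla_G$, let the $\nu_e$ tend to zero along a generic line.
By the first paragraph, all $\chi^*$ solutions converge in $\Sigma_G$, so $N\geq\chi^*$.
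Therefore $z_0\notin\nabla_G$.
\end{proof}

\section{Two-loop graphs}

\subsection{Chains and sectors}\label{sec:sectors}

By a {\it two-loop graph} we mean two vertices, the {\it junctions}, joined by three chains of edges $E_1,E_2,E_3$.
Any other connected graph with two loops factors into one-loop graphs and bridges.
We orient the chains from one junction to the other.
Legs may be attached to any set of vertices.
Put $\alpha_c=\sum_{e\in E_c}x_e$ and $\mu_c=\partial\log U/\partial\alpha_c$. Then
$$
A=\begin{pmatrix}\alpha_1+\alpha_3&\alpha_3\\ \alpha_3&\alpha_2+\alpha_3\end{pmatrix},\qquad
U=\det A,\qquad
\mu:=A^{-1}=\begin{pmatrix}\mu_1&\mu_{12}\\ \mu_{12}&\mu_2\end{pmatrix},
$$
where $2\mu_{12}=\mu_3-\mu_1-\mu_2$.
The projection $x\mapsto\alpha$ also underlies the study of two-loop motives in \cite{DHV}.

A {\it sector} is a set $S\subset E$ which meets all three chains and whose edges have distinct momenta $q_e$.
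Put $S_c=S\cap E_c$.
Let $H_c$ be the span of the $q_e$ with $e\in S_c$, and let $W_c\subset W$ be the span of their differences.
Let $W_S=(H_1+H_2+H_3)\cap W$.
We abbreviate $W_{23}=W_2+W_3$ and $W_{123}=W_1+W_2+W_3$.
Let $\delta$ be the dimension of the space of linear relations among the $q_e$ with $e\in S$.

\begin{lemma}\label{lem:sectors}
The $q_e$ with $e\in S_c$ are linearly independent, $W_1\cap W_2\cap W_3=0$, and one of the following holds.
\begin{itemize}
\item $\delta=0$, and $W_{123}=W_1\oplus W_2\oplus W_3$ is a hyperplane in $W_S$.
\item $\delta=1$, the relation is $q_{e_1}+q_{e_2}+q_{e_3}=0$ with $e_c\in S_c$, and $W_S=W_1\oplus W_2\oplus W_3$.
\item $\delta=2$, and the relations are spanned by $\sum_cq_{e_c}=0$ and $\sum_cq_{e'_c}=0$ with $e_c,e'_c\in S_c$.
Put $w_c=q_{e'_c}-q_{e_c}$.
The map $W_1\oplus W_2\oplus W_3\to W_S$ is onto, with kernel spanned by $(w_1,w_2,w_3)$.
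At most one $w_c$ vanishes, and $w_c=0$ implies $W_c=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Bivalent vertices without legs identify consecutive momenta.
After these identifications, there remains one relation for each junction without legs.
If two such relations agree on two chains, their difference identifies the first and last momenta of the third chain. We make this identification as well, and one relation remains.
Otherwise, they differ on at least two chains, and they agree on a chain only if it carries a single momentum.
A combination involving both of them involves $q_{e_c}$ and $q_{e'_c}$ whenever these differ.
So if it is supported on $S$, both relations are.
This gives the stated spaces of relations, from which the other assertions follow.
\end{proof}

We set $w_c=0$ if $\delta\leq1$, and we let $W_0$ be the span of $w_1,w_2,w_3$.
Note that
\begin{equation}\label{eq:overlap}
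W_2\cap W_3\neq0\quad\Longrightarrow\quad W_1=0,\quad W_2\cap W_3=\C w_2,\quad W_{23}=W_S .
\end{equation}

Choose an affine combination $r_c$ of the $q_e$ with $e\in S_c$, and put $P=r_1+r_2+r_3\in W_S$.
A vector $x$ supported on $S$ has linear coordinates $\alpha_c\in\C$ and $b_c\in W_c$, defined by $\sum_{e\in S_c}x_eq_e=\alpha_cr_c+b_c$.
Put $\ell_c=\psi_x(r_c)$, so that $k_e=\ell_c+(q_e-r_c)$ for $e\in S_c$.
The loop equations say that, for some $\xi\in W_S$,
\begin{equation}\label{eq:loop}
\ell_1+\ell_2+\ell_3=P,\qquad\alpha_c\ell_c+b_c=\xi\quad(c=1,2,3).
\end{equation}
Eliminating $\xi$ and $\ell_3$ gives
\begin{equation}\label{eq:loop2}
A_{11}\ell_1+A_{12}(\ell_2-P)=b_3-b_1,\qquad A_{12}(\ell_1-P)+A_{22}\ell_2=b_3-b_2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:R}
R(x)=2\,\xi\odot P-\sum_c\alpha_c\ell_c\sq+O(|x|).
\end{equation}
When no $\alpha_c$ vanishes, we can write $\alpha_c=1/(\eta t_c)$ with $t_1+t_2+t_3=1$, and $b_c=\alpha_c\beta_c$.
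With $a=\eta\xi$, we then have
\begin{equation}\label{eq:chart}
a=P+\sum_c\beta_c,\quad\ell_c=t_ca-\beta_c,\quad\mu_c=\eta t_c(1-t_c),\quad
R=\frac1\eta\Big(a\sq-\sum_c\frac{\beta_c\sq}{t_c}\Big)+O(|x|).
\end{equation}

\subsection{The list of singularities}\label{sec:list}

A point $z$ determines a unique symmetric form on $H_c$ which restricts to $g$ on $W_c$ and satisfies $q_e^2=m_e$ for $e\in S_c$.
The first part of the list consists of the following hypersurfaces.
\begin{itemize}
\item[(D)] {\it Doubled propagators:} $m_e=m_{e'}$ for two edges $e\ne e'$ with $q_e=q_{e'}$.
\item[(G)] {\it Gram determinants:} $g$ is degenerate on $W_S$ or on $W_{123}$ for some sector.
\item[(C)] {\it Cayley determinants:} the form on $H_c$ is degenerate for some sector and some $c$.
\end{itemize}
Let $Z^\circ$ be their complement.
Applying (G) to smaller sectors, we see that $W_c$, $W_c+W_{c'}$, $\C w_c$ and $W_0$ are nondegenerate on $Z^\circ$.

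For $z\in Z^\circ$, we always take $r_c$ to be the unique affine combination orthogonal to $W_c$.
We put $\rho_c=r_c^2\neq0$.
Both $\rho_c$ and $P$ are regular functions on $Z^\circ$.
We write $\pi_c$ for the orthogonal projection $W_S\to W_c$ and set $\pi_c^\perp=1-\pi_c$.
For each sector and each numbering of the chains, consider the following systems on $Z^\circ$.
\begin{itemize}
\item[(L)] There are $\alpha\in\C^3$ with $U(\alpha)\neq0$ and $\xi,\ell_1,\ell_2,\ell_3\in W_S$ such that
$$
\ell_c\perp W_c,\qquad\alpha_c\ell_c-\xi\in W_c,\qquad\ell_1+\ell_2+\ell_3=P,\qquad\ell_c^2=\rho_c .
$$
\item[(M)] There are an invertible symmetric $2\times2$ matrix $B$ and $\ell,u\in W_S$ with $u\neq0$ such that
\begin{gather*}
\ell\perp W_1,\quad u\perp W_{23},\quad B_{11}\ell+B_{12}u\in W_1,\quad B_{12}(\ell-P)+B_{22}u\in W_{23},\\
\ell^2=\rho_1,\qquad u^2=u\cdot(\ell-P)=0 .
\end{gather*}
\item[(L$_\infty$)] System (L), with $P$ and all $\rho_c$ replaced by zero, has a solution with $\ell_1,\ell_2$ linearly independent.
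\item[(M$_\infty$)] System (M), with $P$ and $\rho_1$ replaced by zero, has a solution with $\ell,u$ linearly independent.
\item[(J)] There are $v_c\in r_c+W_c$, $\gamma_c\in\C^*$ and $\theta\in\C$ such that
$$
\sum_cv_c=0,\qquad\sum_c\gamma_c=0,\qquad v_c^2=\theta\gamma_c^2,\qquad\sum_c\frac{v_c\cdot w_c}{\gamma_c}=0 .
$$
\end{itemize}
System (L) consists of the usual Landau equations with $U\neq0$.
In (M), one loop momentum is infinite.
Both are infinite in (L$_\infty$), at the same rate, and in (M$_\infty$), at different rates.
System (J) occurs only when a junction has no legs.
For $\delta=1$, it reads $\sqrt{m_{e_1}}\pm\sqrt{m_{e_2}}\pm\sqrt{m_{e_3}}=0$.

\begin{theorem}\label{thm:main}
The locus $\nabla_G$ is the union of $Z\setminus Z^\circ$ and the closure of the set of $z\in Z^\circ$ at which one of {\rm(L), (M), (L$_\infty$), (M$_\infty$), (J)} holds for some sector.
\end{theorem}

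\subsection{Completeness of the list}\label{sec:complete}

Let $z_0\in\nabla_G\cap Z^\circ$.
We show that one of the five systems holds at $z_0$, unless $z_0$ lies in a certain subset of codimension two.
This suffices because $\nabla_G$ is purely one-codimensional.

By Theorem \ref{thm:proper}, there is a sequence $(x,z)\in\Sigma_G$ such that $z\to z_0$ and $x$ leaves every compact subset of $\{U\neq0\}$.
We pass to subsequences freely, and we assume that the support $S$ of $x$ is constant.
For $e\in S\cap E_c$, we have $m_e-k_e^2=\mu_c$.
By (D), the edges of $S$ have distinct momenta.
Since $m_e-k_e^2=\rho_c-\ell_c^2-2\ell_c\cdot(q_e-r_c)$, these equations amount to
\begin{equation}\label{eq:shell}
\ell_c\perp W_c,\qquad\ell_c^2+\mu_c=\rho_c .
\end{equation}
If $S$ misses a chain, then $\xi=0$.
On the other two chains we get $\ell_c=b_c=0$ and $\alpha_c=1/\rho_c$, so $x$ does not escape.
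Hence $S$ is a sector.

We have $\pi_c^\perp\xi=\alpha_c\ell_c$ and $\bigcap_cW_c=0$, so $\xi$ and the $b_c$ are $O(|\alpha|\max_c|\ell_c|)$.
If $\alpha$ and all $\ell_c$ were bounded, then $x$ and $1/U=\det\mu$ would be bounded.
So one of them is unbounded.

We shall twice use the following observation.
Suppose that $\hat\alpha\neq0$ and $U(\hat\alpha)=0$.
Then either two of the $\hat\alpha_c$ vanish or none does.
In the latter case, the numbers $\gamma_c=1/\hat\alpha_c$ sum to zero and $(\gamma_1,\gamma_2)$ spans the kernel of $A(\hat\alpha)$.
For a symmetric matrix $\hat\mu$, the equation $A(\hat\alpha)\hat\mu=0$ then gives $\hat\mu_c=\kappa\gamma_c^2$ with $\kappa$ independent of $c$.

\medskip\noindent
\underline{Step 1: bounded momenta.}
Suppose that the $\ell_c$ converge. Then $\mu$ converges, and we keep the same letters for the limits.
Let $(\alpha,\xi)/|\alpha|\to(\hat\alpha,\hat\xi)$.
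Since $|\alpha|\to\infty$, we have $A(\hat\alpha)\mu=0$.
If $U(\hat\alpha)\neq0$, then $\mu=0$ and (L) holds.

If $U(\hat\alpha)=0$ and no $\hat\alpha_c$ vanishes, then $\ell_c=\gamma_c\pi_c^\perp\hat\xi$.
The vectors $v_c=r_c+\gamma_c\pi_c\hat\xi$ sum to zero.
They satisfy $v_c^2=(\hat\xi^2+\kappa)\gamma_c^2$ and $\sum v_c\cdot w_c/\gamma_c=\hat\xi\cdot\sum w_c=0$.
Thus (J) holds.

Finally, let $\hat\alpha$ be proportional to $(1,0,0)$.
Then $\mu_1=0$, $\mu_2=\mu_3$ and $\hat\xi\in W_2\cap W_3$.
Since $\ell_1^2=\rho_1\neq0$, we have $\hat\xi\neq0$.
By \eqref{eq:overlap}, the $\ell_c$ are the components of $P$ in $W_S=\C w_2\oplus W_2^\perp\oplus W_3^\perp$.
They satisfy $\rho_1=\ell_1^2$ and $\rho_2-\ell_2^2=\rho_3-\ell_3^2$.
Adding a constant to the masses of one chain shifts its $\rho_c$ and fixes $P$.
Hence these two conditions define a set of codimension two.

\medskip\noindent
\underline{Step 2: collinear momenta.}
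We claim that the three $\ell_c$ cannot all tend to infinity while the lines $\C\ell_c$ have a common limit.
Such a limit is orthogonal to $W_{123}$.
Hence $\delta=0$, and the line is spanned by the component $P^\circ$ of $P(z_0)$ orthogonal to $W_{123}$.
By (G), $(P^\circ)^2\neq0$.

Write $\ell_c\equiv t_cP$ modulo $W_{123}$.
Then $t_c\to\infty$ and $\sum t_c=1$.
By \eqref{eq:loop}, $\alpha_ct_c$ is independent of $c$, so \eqref{eq:chart} applies with these $t_c$.
From $\pi_c^\perp a=\ell_c/t_c\to P^\circ$ we get $a\to P^\circ$.
The sum $W_{123}$ is direct, so the $\beta_c$ are bounded.
Since $\ell_c^2=t_c^2a^2-\beta_c^2$, equation \eqref{eq:shell} gives
$$
a^2-\eta+\eta/t_c=(\rho_c+\beta_c^2)/t_c^2=O(T^{-2}),\qquad T=\min_c|t_c| .
$$
As $\sum t_c=1$, the three numbers $T/t_c$ cannot have the same limit.
Subtracting two of the equations gives $\eta=O(T^{-1})$.
Hence $a^2\to0$, a contradiction.

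\medskip\noindent
\underline{Step 3: one infinite scale.}
Let $\Lambda=\max_c|\ell_c|\to\infty$, and suppose that all three limits $\hat\ell_c=\lim\ell_c/\Lambda$ are non-zero.
By Step 2, they span a plane.
Let $\alpha/|\alpha|\to\hat\alpha$ and $\xi/(|\alpha|\Lambda)\to\hat\xi$.
The limit $\hat\mu$ of $\mu/\Lambda^2$ is minus the Gram matrix of $\hat\ell_1,\hat\ell_2$.
The matrix $A(\hat\alpha)\hat\mu$ is a limit of scalar matrices.
Its trace is $-\sum\hat\alpha_c\hat\ell_c^2=-\hat\xi\cdot\sum\hat\ell_c=0$, so it vanishes.
If $U(\hat\alpha)\neq0$, we obtain (L$_\infty$).

We exclude $U(\hat\alpha)=0$.
If $\hat\alpha_2=\hat\alpha_3=0$, then $\hat\ell_1^2=0$ and $0\neq\hat\xi\in W_2\cap W_3$.
By \eqref{eq:overlap}, $\hat\ell_1$ spans $\C w_2$, which contradicts (G).
If no $\hat\alpha_c$ vanishes, then $\hat\ell_c=\gamma_c\pi_c^\perp\hat\xi$ and $\sum\gamma_c\pi_c\hat\xi=0$.
The $\hat\ell_c$ are not collinear, so $\delta=2$ and $\gamma_c\pi_c\hat\xi=\varepsilon w_c$ with $\varepsilon\neq0$.
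From $\hat\mu_c=\kappa\gamma_c^2$ we get $\varepsilon^2w_c^2=(\hat\xi^2+\kappa)\gamma_c^2$.
If some $w_c$ is zero, this forces $g$ to vanish on $W_0$.
Otherwise $w_1,w_2$ is a basis of $W_0$ whose Gram matrix is a multiple of $(\gamma_i\gamma_j)$.
Both cases contradict (G).

\medskip\noindent
\underline{Step 4: two scales.}
It remains to treat the case $\Lambda\to\infty$ and $\ell_1=o(\Lambda)$.
Put $\lambda=1$ if $\ell_1$ is bounded, and $\lambda=|\ell_1|\to\infty$ otherwise.
Let
$$
\ell_1/\lambda\to\ell,\quad\ell_2/\Lambda\to u\neq0,\quad P/\lambda\to\hat P,\quad\rho_1/\lambda^2\to\hat\rho,\quad p=\ell-\hat P .
$$
If $\lambda\to\infty$, then $\ell$ and $u$ are independent by Step 2.
Since $\ell_3/\Lambda\to-u$, we have $u\perp W_{23}$.
By \eqref{eq:overlap}, this implies $W_2\cap W_3=0$.

Put $D={\rm diag}(\lambda,\Lambda)$ and $N=|DAD|$, and let $DAD/N\to B\neq0$.
The second equation of \eqref{eq:loop2} gives $b_3-b_2=O(N/\Lambda)$, hence $b_3=o(N/\lambda)$.
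Multiplying the two equations by $\lambda/N$ and $\Lambda/N$, we get in the limit
\begin{equation}\label{eq:Blimit}
B_{11}\ell+B_{12}u\in W_1,\qquad B_{12}p+B_{22}u\in W_{23}.
\end{equation}
By \eqref{eq:shell},
$$
D^{-1}\mu D^{-1}\to\hat\mu=\begin{pmatrix}\hat\rho-\ell^2&-u\cdot p\\-u\cdot p&-u^2\end{pmatrix}.
$$
The matrix $B\hat\mu$ is scalar, and its $(2,2)$ entry vanishes by \eqref{eq:Blimit}.
So $B\hat\mu=0$.
If $B$ is invertible, we obtain (M) or (M$_\infty$).

Suppose that $B$ has rank one.
If $B_{12}=0$, then $B_{22}=0$ because $u\notin W_{23}$.
It follows that $\ell=0$ and $\rho_1=0$, contrary to (C).
So all entries of $B$ are non-zero.
Put $u'=-B_{12}u/B_{11}$.
Then
$$
b:=\ell-u'\in W_1,\qquad b':=p-u'\in W_{23},\qquad b-b'=\hat P .
$$
The $(1,1)$ entry of $B\hat\mu$ gives $\hat\rho-\ell^2+u'\cdot p=0$.
Since $u'\cdot p=u'^2=\ell^2+b^2$, this says that $\hat\rho+b^2=0$.
We also have $b\cdot w_1=0$, because $w_1\in W_1\cap W_{23}$.

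If $\lambda\to\infty$, then $b=b'$ is a non-zero null vector in $W_1\cap W_{23}=\C w_1$, contrary to (G).
If $\lambda=1$, then $(r_1-b)+(r_2+r_3+b')=0$ is a relation among the $q_e$.
By Lemma \ref{lem:sectors}, $v=r_1-b$ lies in $q_{e_1}+\C w_1$.
It satisfies $v^2=v\cdot w_1=0$, contrary to (C) for a smaller sector.
This proves that the list is complete.

\subsection{Every member of the list is a singularity}\label{sec:sufficient}

Let $z_0=(m,g)$ satisfy one of the conditions.
Except for (D), we apply Corollary \ref{cor:test}.
Except for (J), we take $\nu_0=0$, so we need
\begin{equation}\label{eq:goal}
x_e(m_e-k_e^2)\to0\ \text{ for all }e,\qquad(x,R(x))\not\to0 .
\end{equation}
The vectors $r_c$ stay fixed, and $T\to\infty$ is a parameter.
We sometimes move $g$ by the following principle.
If some symmetric tensors converge to linearly independent limits annihilated by $g$, then they are annihilated by forms $g_T\to g$.

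\medskip\noindent
\underline{Case (D).}
Choose $e''$ in another chain.
Since $\nabla_G$ is closed, we may assume $m_em_{e''}\neq0$.
Every $x$ supported on $\{e,e',e''\}$ with $x_e+x_{e'}=1/m_e$ and $x_{e''}=1/m_{e''}$ solves \eqref{eq:Sigma}.
The fiber is not compact, and Theorem \ref{thm:proper} applies.

\medskip\noindent
\underline{Case (G).}
Each Gram hypersurface is irreducible, so it is enough to treat a general point.

Suppose that $u\neq0$ lies in the kernel of $g|_{W_S}$.
If $\delta=0$, we may assume $u\notin W_{123}$.
After scaling, $u=P+\sum\beta_c$ with $\beta_c\in W_c$.
Use \eqref{eq:chart} with $a=u$, $\eta=1$ and all $t_c\to\infty$.
Then $x\to0$, the $k_e^2$ with $e\in S$ are constant, and $R\to u\sq$.

Next, suppose that $u\neq0$ lies in the kernel of $g|_{W_1}$.
Take $\alpha_1=T^{-2}$ and $b_1=u/T$ on $S_1$, give weight $1/T$ to one edge of $E_2$, and give weight zero to all other edges.
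Then $\xi=0$ and $\ell_1=-Tu$.
The relevant $k_e^2$ are constant, and $R\to-u\sq$.

There remains the kernel $u=u_1+u_2+u_3$ of $g|_{W_{123}}$, where $\delta=0$, $u_c\in W_c$, and at least two $W_c$ are non-zero.
We may assume that $u\cdot P\neq0$ and that some $u_c^2\neq0$.
Then there are $\gamma_c\in\C^*$ with $\sum\gamma_c=0$ and $\sum u_c^2/\gamma_c=-2u\cdot P$.
Use \eqref{eq:chart} with $\beta_c=Tu_c$, $\eta=T^2$ and $t_c=T\gamma_c+\frac13$.
Consider the tensors
$$
\tau_c=\frac{a\odot u_c}{T}-\frac{u_c\sq}{2t_c}\to u\odot u_c,\qquad
\frac1T\Big(a\sq-T^2\sum_c\tau_c\Big)\to u\odot P+\sum_c\frac{u_c\sq}{2\gamma_c},
$$
omitting $\tau_c$ if $u_c=0$.
Their limits are independent and annihilated by $g$.
For the resulting forms $g_T$, we have $a^2=0$ and $2t_c\,a\cdot\beta_c=\beta_c^2$, hence $\ell_c^2=0$.
Since $\ell_c/T^2\to\gamma_cu\perp W_c$, we get $k_e^2=o(T^2)$ on $S$.
As $x=O(T^{-2})$ and $R\to u\sq$, \eqref{eq:goal} holds.

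\medskip\noindent
\underline{Cases (C) and (L).}
Let $\sum_{e\in S_1}x_eq_e\neq0$ lie in the kernel of the form on $H_1$.
If $\alpha_1=0$, we are in case (G).
Otherwise, add weight $1/T$ on one edge of $E_2$.
Then $\psi_x$ kills the kernel vector, so $k_e^2=m_e$ on $S_1$ and \eqref{eq:goal} holds.
For (L), the constant sequence with $b_c=\xi-\alpha_c\ell_c$ satisfies \eqref{eq:goal}.

\medskip\noindent
\underline{Case (J).}
Here $W_S=W_{123}$.
By the last equation of (J), the functionals $w\mapsto v_c\cdot w/\gamma_c$ on the $W_c$ extend to one functional on $W_S$.
Hence $v_c=r_c+\gamma_c\pi_c\xi$ for some $\xi=\xi_1+\xi_2+\xi_3$ with $\xi_c\in W_c$.
Use \eqref{eq:chart} with $\eta=1/T$, $t_c=T\gamma_c+\frac13$ and $\beta_c=\gamma_c\pi_c\xi+\xi_c/T$.
Then $a=\xi/T$ and $\ell_c\to\gamma_c\pi_c^\perp\xi$, and $x$ has a non-zero limit.
For $e\in S_c$, we find $m_e-k_e^2\to(\theta-\xi^2)\gamma_c^2$ and $\mu_c/T\to-\gamma_c^2$.
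With $\nu_0=(\xi^2-\theta)/T$, equation \eqref{eq:likelihood} gives $\nu\to0$.

\medskip\noindent
\underline{Case (L$_\infty$).}
Denote the solution by $(\hat\alpha,\hat\xi,\hat\ell_c)$.
Take $\alpha=\hat\alpha/T^2$ and $b_c=(\hat\xi-\hat\alpha_c\hat\ell_c)/T$.
By \eqref{eq:loop2}, $\ell_c/T\to\hat\ell_c$.
The three tensors $\hat\ell_c\sq$ are independent, so we can arrange $\ell_c^2=0$ for $g_T$.
Then $k_e^2=o(T)$ on $S$, while $x=O(1/T)$.
By \eqref{eq:R}, $R\to-\sum\hat\alpha_c\hat\ell_c\sq\neq0$.

\medskip\noindent
\underline{Cases (M) and (M$_\infty$).}
Put $(\lambda,\hat P)=(1,P)$ for (M) and $(\lambda,\hat P)=(T,0)$ for (M$_\infty$).
Let $\Lambda=T^2$ and $D={\rm diag}(\lambda,\Lambda)$.
Write $B_{12}(\ell-\hat P)+B_{22}u=\hat b_3-\hat b_2$ with $\hat b_c\in W_c$.
Define $x$ by
$$
A=D^{-1}BD^{-1},\quad b_1=-(B_{11}\ell+B_{12}u)/\lambda,\quad b_2=\hat b_2/\Lambda,\quad b_3=\hat b_3/\Lambda .
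$$
Then $x_e=O(1/\lambda)$ on $S_1$ and $x_e=O(1/\Lambda)$ on $S_2\cup S_3$.
Since $B$ is invertible, \eqref{eq:loop2} gives $\ell_1/\lambda\to\ell$ and $\ell_2/\Lambda\to u$.

For (M), arrange $\ell_2^2=0$ for $g_T$.
From $u\perp W_{23}$ and $u\cdot(\ell-P)=0$ we get $k_e^2=o(\Lambda)$ on $S_2\cup S_3$.
On $S_1$, we have $k_e^2\to m_e$.
The limit of $(\alpha_1,b_1)$ is $(B_{11},-B_{11}\ell-B_{12}u)\neq0$, so \eqref{eq:goal} holds.

For (M$_\infty$), the tensors $\ell_1\sq/\lambda^2$, $\ell_2\sq/\Lambda^2$ and $(\ell_3\sq-\ell_2\sq)/(\lambda\Lambda)$ converge to $\ell\sq$, $u\sq$ and $2\ell\odot u$.
So we can arrange $\ell_c^2=0$ for all $c$.
Then $k_e^2=o(\lambda)$ on $S_1$ and $k_e^2=o(\Lambda)$ on $S_2\cup S_3$.
Since $\xi\to0$, formula \eqref{eq:R} gives
$$
R\to-(B_{11}\ell\sq+2B_{12}\,\ell\odot u+B_{22}u\sq)\neq0 .
$$
This completes the proof of Theorem \ref{thm:main}.\qed

\section{Applications to Landau analysis}\label{sec:applications}

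\subsection{Parachute diagram and principal angles}

\begin{example}
The parachute has chains $\{1\},\{2\},\{3,4\}$ and a leg at each of its three vertices.
Let $M_1,M_2,M_3$ be the squared external momenta, with $M_3$ at the bivalent vertex.
Put $\Delta(a,b,c)=a^2+b^2+c^2-2ab-2bc-2ca$.
Conditions (G) and (C) give
$$
m_1m_2m_3m_4\,M_1M_2M_3\,\Delta(M_1,M_2,M_3)\,\Delta(M_3,m_3,m_4)=0 .
$$
System (L) gives the leading singularity and the thresholds of the two sunrise sectors.
Since $\delta=0$ and $\dim W=2$, the systems (J), (L$_\infty$) and (M$_\infty$) have no solutions.
System (M) requires $W_1\neq0$.
It gives the leading singularity of the triangle in which a massless edge replaces the edges $1,2$.
This is the component obtained by a blow-up in \cite{BP}, which the principal Landau determinant misses \cite{FMT}.
\end{example}

\begin{example}\label{ex:angles}
Let $\pi_{23}$ be the orthogonal projection onto $W_{23}$.
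The eigenvalues of the self-adjoint operator $\pi_1\pi_{23}$ on $W_1$ are the squared cosines of the principal angles between $W_1$ and $W_{23}$.
A multiple eigenvalue $\tau\neq0,1$ has a null eigenvector $b$.
Then
$$
\ell=\pi_{23}b-\tau b,\qquad u=b-\pi_{23}b,\qquad B=\begin{pmatrix}1&1\\1&\tau\end{pmatrix}
$$
solve (M$_\infty$).
Thus the coincidence of two such angles is a Landau singularity for all masses.
If $W_1$ and $W_{23}$ are independent planes, this happens for some positive definite $g$, where no Gram determinant vanishes.
\end{example}

\subsection{Unirationality of the singularities}

\begin{corollary}\label{cor:unirational}
For a two-loop graph, every irreducible component of $\nabla_G$ is unirational.
\end{corollary}

\begin{proof}
This is clear for (D), (G) and (C).
We show that the solutions of each remaining system are covered by finitely many open subsets of affine spaces, over which the conditions on $z$ are affine-linear of constant rank.
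The corresponding loci are then finite unions of images of rational varieties.

For (L), the parameter is $x$ and the conditions are $m_e=k_e^2$ for $e\in S$.
For (J), the parameters are $(v_c,\gamma_c,\theta)$.
The conditions are independent, since the masses prescribe $v_c^2$ freely, and also $v_c\cdot w_c$ if $w_c\neq0$.

For (M), we have $u\notin W_{23}$, so $B_{12}\neq0$.
Fix $e_c\in S_c$ and put $k=\ell+q_{e_1}-r_1$.
The parameters
$$
B,\qquad B_{11}k+B_{12}u\in W_1,\qquad B_{12}\Big(k-\sum_cq_{e_c}\Big)+B_{22}u\in W_{23}
$$
determine $k$ and $u$ independently of $z$.
The conditions are $(k+q_e-q_{e_1})^2=m_e$ for $e\in S_1$, and $u\perp W_{23}+\C u$.
They have constant rank.

For (M$_\infty$), the parameters are $B$ and the two vectors $B_{11}\ell+B_{12}u$ and $B_{12}\ell+B_{22}u$.
The plane spanned by $\ell,u$ meets each of $W_1$ and $W_{23}$ in a line.
So the conditions have rank $\dim W_1+\dim W_{23}+1$.

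For (L$_\infty$), the parameters $(\alpha,b_c)$ determine the $\ell_c$ by \eqref{eq:loop2} with $P=0$.
These span the same plane $\Pi$ as $b_3-b_1$ and $b_3-b_2$.
The conditions $g|_\Pi=0$ and $\ell_c\perp W_c$ have rank $3+\sum\dim W_c-\dim K$, where
$$
K=\{b'\in W_1\oplus W_2\oplus W_3\mid b'_1\equiv b'_2\equiv b'_3\bmod\Pi\}.
$$
It suffices to show that $\dim K$ depends only on which $b_c$ vanish.
Let a bar denote reduction modulo $W_0$. The sum of the $\overline W_c$ is direct.

At most one $\bar b_c$ vanishes.
Indeed, if $\bar b_2=\bar b_3=0$, then $v=b_3-b_2$ is a non-zero null vector of $W_0$.
By (G), it is not a multiple of $w_2$ or $w_3$.
Hence $\ell_2$ and $\ell_3$ are orthogonal to $W_0$, and so is $v$, contrary to (G).

It follows that $\Pi\cap W_0=0$, and that reduction is injective on $K$.
For $b'\in K$, we have $\bar b'_c=\varepsilon_c\bar b_c$ with scalars $\varepsilon_c$.
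If no $\bar b_c$ vanishes, the $\varepsilon_c$ are equal and $\dim K=1$.
If $\bar b_3=0$, then for $c=1,2$ the vector $b'_c-\varepsilon_cb_c=b'_3-\varepsilon_cb_3$ lies in $W_c\cap W_3$, which is zero by \eqref{eq:overlap}.
So $\dim K=1$ if $b_3\neq0$, and $\dim K=2$ if $b_3=0$.
\end{proof}

\subsection{Banana diagrams}

We use two results of \cite{MH}.
Write $E^{\rm hyp}_G=\sum_Yn_Y[T^*_YZ]$.
First, for generic $\nu$, the non-zero covectors in its support are, up to scale, the limits of $(z,y/|y|)$ along solutions of \eqref{eq:likelihood} with $|y|\to\infty$ \cite[Theorem 4.1 and \S4.2]{MH}.
Second, Kashiwara's index formula gives $\chi_z=\sum_Y(-1)^{{\rm codim}\,Y}n_Y{\rm Eu}_Y(z)$ \cite[\S5]{MH}.
The Euler obstruction ${\rm Eu}_Y$ equals one at smooth points of $Y$ and vanishes outside $Y$.

\begin{proof}[Proof of Theorem \ref{thm:banana}]
Put $c_i=1/x_i$, and define $x_0=1/c_0$ by $\sum_{i=0}^nc_i=0$.
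Then $\Phi=\sum_{i=0}^nm_ix_i$, $y=(x_0,\dots,x_n)$ and $U=-x_1\cdots x_n/x_0$.
With a Lagrange multiplier $\theta$, the equations \eqref{eq:likelihood} become
\begin{equation}\label{eq:banana}
m_i=\kappa_ic_i+\theta c_i^2,\qquad\sum_{i=0}^nc_i=0,\qquad c_i\neq0,
\end{equation}
where $\kappa_0=-\nu_0$ and $\kappa_i=\nu_0-\nu_i$ are generic.

We first bound the support.
Let $|y|\to\infty$ and $y/|y|\to\hat y$, and let $I$ be the support of $\hat y$.
The equations for $i\in I$ show that $\theta/|y|^2$ has a limit $\hat\theta$, and that $m_i=\hat\theta/\hat y_i^2$ in the limit.
If $I=\{0,\dots,n\}$, then $(m,\hat y)\in T^*_{D_n}Z$.
Otherwise, $c_j|y|\to\infty$ for $j\notin I$, and the boundedness of $m_j$ forces $\hat\theta=0$.
There are at least two such $j$, because $\sum c_i=0$.
So $(m,\hat y)$ is conormal to $V(m_i;i\in I)$ with $|I|\leq n-1$.

Next, we count solutions.
Suppose that $m_i=0$ exactly for $i\in I$, where $p=|I|\leq n-1$.
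There is no solution with $\theta=0$.
For $i\in I$, we have $c_i=-\kappa_i/\theta$.
For $i\notin I$, put $\omega_i=2\theta c_i+\kappa_i$.
Then \eqref{eq:banana} describes the zeros with $\theta\neq0$ of the function
$$
\varphi=\sum_{i\notin I}(\omega_i-\kappa_i)-2\sum_{i\in I}\kappa_i
$$
on the smooth irreducible curve $\{\omega_i^2=\kappa_i^2+4\theta m_i,\ i\notin I\}$.
This curve has $2^{n-p}$ points at infinity, one for each choice of the roots $\sqrt{m_i}$ up to a common sign.
At such a point, $\varphi$ has a simple pole if $\sum\sqrt{m_i}\neq0$, and a finite non-zero value otherwise.
Over $\theta=0$, it has one simple zero if $p=0$ and none if $p>0$.

Hence $\chi_z=2^n-2$ at a general point of $D_n$, while $\chi^*=2^n-1$.
So $D_n$ has multiplicity one.
A general point of $V(m_i;i\in I)$ lies outside $D_n$, and there $\chi_z=2^{n-p}$ if $p>0$.
Writing $n_I$ for the multiplicity of this subspace, the index formula gives $\chi_z=\sum_{I'\subset I}(-1)^{|I'|}n_{I'}$.
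By M\"obius inversion,
$$
n_I=\sum_{j=0}^p(-1)^j\binom pj2^{n-j}-1=2^{n-p}-1 .
$$
\end{proof}

\end{document}
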